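\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}

\title{The infimum of the bienergy over the metrics of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed map, the metrics with vanishing biharmonic stress-energy tensor are the critical points of the bienergy. We solve the associated minimization problem. For every smooth map from a closed four-manifold, the infimum of the bienergy over all metrics is an explicit integral of the second fundamental form, and the same holds for the $L^{m/2}$-norm of the tension field in every dimension $m\geq 3$. We characterize the minima, prove that if one exists then all critical metrics are minima, and exhibit a critical metric which is not a minimum.
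\end{abstract}

\maketitle

\section{Introduction}

A functional defined on maps $\phi:(M^m,g)\to(N^n,h)$ can also be regarded, for fixed $\phi$, as a function of $g$, and its gradient is then a stress-energy tensor. For the energy, this tensor was studied by Baird and Eells~\cite{BE} and the critical metrics by Sanini~\cite{S}. In the scale-invariant case $m=2$, the minimization problem has a classical answer: the infimum of the energy over all metrics is the area of $\phi$.

The bienergy
$$
F(g)=\frac12\int_M|\tau_g|^2\,v_g,\qquad \tau_g=\trace_g\nabla d\phi,
$$
is scale-invariant when $m=4$. Its stress-energy tensor, found by Jiang~\cite{J}, is
\begin{align*}
S_2(X,Y)={}&\big(\tfrac12|\tau_g|^2+\langle d\phi,\nabla\tau_g\rangle\big)g(X,Y)\\
&-\langle d\phi(X),\nabla_Y\tau_g\rangle-\langle d\phi(Y),\nabla_X\tau_g\rangle .
\end{align*}
Loubeau, Montaldo and Oniciuc proved in \cite[Theorem 2.3]{LMO} that, on a closed manifold, the derivative of $F$ in the direction $\omega$ is $-\frac12\int_M\langle S_2,\omega\rangle v_g$, so the critical metrics are the solutions of $S_2=0$. They then asked when these are minima, in the sense that $\phi$ is harmonic.

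For $m\neq4$ this is always so~\cite{J}, and $\inf F=0$ by scaling. For $m=4$, the equation $S_2=0$ was solved for Riemannian immersions, where it means pseudo-umbilicity~\cite{J}, and for conformal immersions, local diffeomorphisms, maps of rank at most three and maps which are harmonic after a conformal change~\cite{LMO,LMO2}. Later, Branding extended the first variation formula to polyharmonic maps~\cite{B}, and Mohammed Cherif studied $S_2$ for conformal immersions of any dimension~\cite{MC}. To our knowledge, neither the value of $\inf F$ in dimension four nor the nature of the non-harmonic critical points has been determined.

In this paper we pass from the first variation to the global problem. Theorem~\ref{main} shows that, for every smooth map of a closed four-manifold,
\begin{equation}\label{intro}
\inf_g F(g)=8\int_M\max_\nu\sqrt{\det\langle\nabla d\phi,\nu\rangle}\;dx ,
\end{equation}
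where $\nu$ ranges over the vectors of length at most one, orthogonal to the image of $d\phi$, for which $\langle\nabla d\phi,\nu\rangle\geq0$. No assumption is made on the rank of $\phi$ or on the target. The theorem covers $\int_M|\tau_g|^{m/2}v_g$ for all $m\geq3$, and is false for $m=2$ (Remark~\ref{surfaces}). The lower bound is pointwise and elementary. The main point is that it is optimal, although $\tau_g$ involves the derivatives of $g$. This comes from Lemma~\ref{glue}, by which any two metrics can be joined across a hypersurface at an arbitrarily small cost.

In Section~\ref{four} we deduce that the minima of $F$ are the metrics with $S_2=0$ and normal tension field. In particular, pseudo-umbilical immersions are absolute minima. Theorem~\ref{unique} shows that, as soon as one minimum exists, every critical metric is a minimum. Section~\ref{existence} deals with existence. An immersed closed hypersurface of $\R^5$ admits a minimum exactly when it is an ovaloid, and then $S_2=0$ has only one solution up to scale.

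One might expect every critical metric to be a minimum. This is true for $n\leq4$ (Proposition~\ref{low}), but Section~\ref{counter} gives a counterexample in $\R^5$. The last section decides which of the isovolumetric critical points classified in~\cite{LMO} are minima.

\medskip
\noindent{\it Conventions}. All maps and metrics are smooth. The manifold $M^m$ is closed and connected, and $\phi:M\to(N^n,h)$ is fixed. We treat $v_g$ as a measure, so orientability plays no role. A minimum always means an absolute minimum. Numbered references to~\cite{LMO} follow the arXiv version.

\section{The infimum and its consequences}

Consider the scale-invariant functional
$$
\cF(g)=\int_M|\tau_g|^{m/2}\,v_g ,
$$
which is $2F$ when $m=4$. Fix an auxiliary metric $g_0$, with measure $v_0$, and use it to compute determinants, gradients and divergences. Define the continuous function $f_g$ by $|\tau_g|^{m/2}v_g=f_g\,v_0$.

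Let $\cN_x$ be the orthogonal complement of $d\phi(T_xM)$ in $T_{\phi(x)}N$. We call its elements \emph{normal}, whatever the rank of $d\phi_x$. Let $B$ be the projection of $\nabla d\phi$ onto $\cN_x$, and put $B_\nu=\langle B,\nu\rangle$ for $\nu\in\cN_x$. A change of metric on $M$ modifies $\nabla d\phi$ by a tensor with values in the image of $d\phi$. Hence $B$ depends only on $\phi$ and $h$, and the normal part of $\tau_g$ is $\trace_gB$. Set
$$
\kappa(x)=\max\big\{\sqrt{\det B_\nu}\ :\ \nu\in\cN_x,\ |\nu|\leq1,\ B_\nu\geq0\big\},\qquad \mu_\phi=\kappa\,v_0 .
$$
The admissible pairs $(x,\nu)$ form a compact set, so $\kappa$ is bounded and upper semicontinuous. The measure $\mu_\phi$ does not depend on $g_0$.

\begin{lemma}\label{lower}
For any $m\geq 1$ and any metric $g$, we have $f_g\geq m^{m/2}\kappa$. Equality holds at a point if and only if, at this point,
\begin{equation}\label{eq}
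\tau_g\ \text{is normal}\quad\text{and}\quad B_{\tau_g}=\frac1m|\tau_g|^2g .
\end{equation}
\end{lemma}

\begin{proof}
We may take $g_0=g$. If $\nu$ realizes the maximum defining $\kappa$, the inequality of arithmetic and geometric means gives
$$
|\tau_g|\geq\langle\tau_g,\nu\rangle=\trace B_\nu\geq m(\det B_\nu)^{1/m}=m\kappa^{2/m}.
$$
Where $\tau_g=0$, both equality and \eqref{eq} hold. Where $\tau_g\neq0$, equality forces $\nu=\tau_g/|\tau_g|$ and $B_\nu=\frac1m|\tau_g|g$, which is \eqref{eq}. Conversely, under \eqref{eq}, the vector $\tau_g/|\tau_g|$ is admissible and shows that $\kappa\geq(|\tau_g|/m)^{m/2}$.
\end{proof}

For the rest of this section, assume $m\geq3$. We change variable so as to make the tension field linear. For a symmetric contravariant $2$-tensor $A$, put
$$
L(A)=A^{ij}(\nabla d\phi)_{ij}+d\phi(\Div A),
$$
all derivatives being taken with respect to $g_0$. For any function $u$,
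\begin{equation}\label{leibniz}
L(uA)=uL(A)+d\phi\big(A(du)\big).
\end{equation}
Given a metric $g$, write $v_g=Jv_0$ and $A_g=Jg^{-1}$. For every section $V$ of $\phi^{-1}TN$,
$$
\int_M\langle\tau_g,V\rangle v_g=-\int_MA_g^{ij}\langle\nabla_iV,d\phi(\partial_j)\rangle v_0=\int_M\langle L(A_g),V\rangle v_0 ,
$$
so $J\tau_g=L(A_g)$. Moreover $\det A_g=J^{m-2}$. Thus $g\mapsto A_g$ is a bijection between metrics and positive definite tensors, with inverse $A\mapsto(\det A)^{1/(m-2)}A^{-1}$, and
\begin{equation}\label{density}
f_g=\frac{|L(A_g)|^{m/2}}{\sqrt{\det A_g}} .
\end{equation}
Quantities built from the divergence and the determinant of a positive tensor are familiar from Serre's compensated integrability~\cite{Se}, though no result of that theory is needed here.

Two lemmas prepare the upper bound. The first treats one point at a time.

\begin{lemma}\label{point}
For every $x\in M$, $\ \inf_gf_g(x)=m^{m/2}\kappa(x)$.
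\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of positive definite symmetric contravariant tensors $a$ at $x$ with $\det a\geq1$. It is convex. Put $B(a)=a^{ij}B_{ij}$ and $\ell=\inf_{a\in\mathcal C}|B(a)|$.

Extend a given $a\in\mathcal C$ to a positive definite tensor field $A$. By \eqref{leibniz}, replacing $A$ by $e^uA$, with $u(x)=0$, adds to $L(A)(x)$ the vector $d\phi(a(du_x))$, which is an arbitrary element of $d\phi(T_xM)$. We can therefore arrange that $L(A)(x)=B(a)$, and \eqref{density} yields $\inf_gf_g(x)\leq\ell^{m/2}$.

By Lemma~\ref{lower}, it remains to show that $\ell\leq m\kappa(x)^{2/m}$, and we may assume $\ell>0$. Let $\ell\nu$, $|\nu|=1$, be the point nearest to the origin in the closure of the convex set $B(\mathcal C)\subset\cN_x$. Then
$$
a^{ij}(B_\nu)_{ij}\geq\ell\qquad\text{for all }a\in\mathcal C .
$$
Diagonalize $B_\nu$. If its first eigenvalue were nonpositive, the tensors $a=\operatorname{diag}(s^{m-1},s^{-1},\dots,s^{-1})$ would violate this inequality as $s\to\infty$. So $B_\nu>0$, and the choice $a=(\det B_\nu)^{1/m}B_\nu^{-1}$ gives $\ell\leq m(\det B_\nu)^{1/m}\leq m\kappa(x)^{2/m}$.
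\end{proof}

The second lemma allows us to use, in each region of $M$, the better of two metrics.

\begin{lemma}\label{glue}
For any metrics $g_1,g_2$ and any $\varepsilon>0$, there is a metric $g$ with
$$
\int_M\big(f_g-\min(f_{g_1},f_{g_2})\big)^+\,v_0<\varepsilon .
$$
\end{lemma}

\begin{proof}
Let $\eta=\varepsilon/(2\vol(M,g_0))$. By approximation and Sard's theorem, there is a smooth function $t$, with $0$ as a regular value, such that $|t-(f_{g_1}-f_{g_2})|<\eta$. Then
\begin{equation}\label{sides}
f_{g_1}\leq f_{g_2}+\eta\ \text{ on }\{t\leq0\},\qquad f_{g_2}\leq f_{g_1}+\eta\ \text{ on }\{t\geq0\}.
\end{equation}
The tensor
$$
\Theta=|\grad t|^2g_0^{-1}-\grad t\otimes\grad t
$$
is nonnegative, satisfies $\Theta(dt)=0$, and has $|\grad t|^2$ as an eigenvalue of multiplicity $m-1$ wherever $dt\neq0$.

Choose smooth functions $\chi,\psi:\R\to[0,1]$ such that $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, $\psi=1$ on $[-1,1]$, and $\psi$ is supported in $(-2,2)$. For $\delta>0$, evaluate $\chi$, $\chi'$ and $\psi$ at $t/\delta$, and define
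\begin{equation}\label{wall}
A_\delta=(1-\chi)A_{g_1}+\chi A_{g_2}+\delta^{-1}\psi\,\Theta .
\end{equation}
This tensor is positive definite, so it corresponds to a metric $g_\delta$. Outside $W_\delta=\{|t|\leq2\delta\}$, we have $g_\delta=g_1$ where $t<0$ and $g_\delta=g_2$ where $t>0$. By \eqref{sides}, the complement of $W_\delta$ contributes at most $\varepsilon/2$ to the integral.

Let $C$ denote positive constants independent of $\delta$. For small $\delta$, we have $|\grad t|\geq1/C$ on $W_\delta$, and $v_0(W_\delta)\leq C\delta$ by the coarea formula. Since $\Theta(dt)=0$, formula \eqref{leibniz} gives
\begin{align*}
L(A_\delta)={}&(1-\chi)L(A_{g_1})+\chi L(A_{g_2})\\
&+\delta^{-1}\chi'\,d\phi\big((A_{g_2}-A_{g_1})(dt)\big)+\delta^{-1}\psi\,L(\Theta).
\end{align*}
Put $\Lambda=1+\delta^{-1}\psi$. As $|\chi'|\leq C\psi$ and $A_\delta\geq C^{-1}g_0^{-1}+\delta^{-1}\psi\,\Theta$, we obtain
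\begin{equation}\label{est}
|L(A_\delta)|\leq C\Lambda,\qquad\det A_\delta\geq C^{-1}\Lambda^{m-1}\qquad\text{on }W_\delta .
\end{equation}
By \eqref{density}, $f_{g_\delta}\leq C\Lambda^{\frac m2-\frac{m-1}2}\leq C\delta^{-1/2}$ on $W_\delta$. So $W_\delta$ contributes at most $C\delta^{1/2}$, which is less than $\varepsilon/2$ for small $\delta$.
\end{proof}

We can now compute the infimum.

\begin{theorem}\label{main}
Let $\phi:M^m\to(N,h)$ be a smooth map, $M$ closed and $m\geq3$. Then
$$
\inf_g\int_M|\tau_g|^{m/2}\,v_g=m^{m/2}\int_M\mu_\phi ,
$$
and a metric attains the infimum if and only if it satisfies \eqref{eq} everywhere. In particular, \eqref{intro} holds when $m=4$.
\end{theorem}

\begin{proof}
Lemma~\ref{lower} gives the inequality $\geq$. Since $C^0(M)$ is separable, there are metrics $g_1,g_2,\dots$ such that $\{f_{g_i}\}$ is uniformly dense in the set of all the functions $f_g$. By Lemma~\ref{point}, the functions $u_k=\min(f_{g_1},\dots,f_{g_k})$ decrease pointwise to $m^{m/2}\kappa$.

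We claim that, for every $k$ and $\varepsilon>0$, some metric $g$ satisfies $\int_M(f_g-u_k)^+v_0<\varepsilon$. This is clear for $k=1$. Suppose that $g'$ works for $k-1$ and $\varepsilon/2$, and let $g$ be given by Lemma~\ref{glue} applied to $g'$, $g_k$ and $\varepsilon/2$. The claim for $k$ follows from
$$
(f_g-u_k)^+\leq\big(f_g-\min(f_{g'},f_{g_k})\big)^++(f_{g'}-u_{k-1})^+ .
$$
Hence $\inf\cF\leq\int_Mu_k\,v_0$ for all $k$, and monotone convergence gives the formula.

Consequently, $g$ is a minimum if and only if $f_g=m^{m/2}\kappa$ almost everywhere, that is, \eqref{eq} holds almost everywhere. Now \eqref{eq} can be written
$$
\langle\tau_g,d\phi\rangle=0,\qquad \langle\tau_g,\nabla d\phi\rangle=\tfrac1m|\tau_g|^2g,
$$
so by continuity it then holds everywhere.
\end{proof}

\begin{corollary}\label{zero}
Let $m\geq3$.
\begin{itemize}
\item[a)] We have $\inf\cF>0$ if and only if there is a point $x$ at which $d\phi_x$ is injective and $B_\nu>0$ for some $\nu\in\cN_x$. In particular, $\inf\cF=0$ whenever $n\leq m$.
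\item[b)] If $\phi$ is an immersion and $n=m+1$, then
$$
\inf\cF=m^{m/2}\int_{M_+}\sqrt{|K|}\;v_{\phi^*h},
$$
where $K$ is the product of the principal curvatures and $M_+$ is the set on which the second fundamental form is definite.
\end{itemize}
\end{corollary}

\begin{proof}
Part b) is immediate. The condition in a) is open, so it implies $\int_M\mu_\phi>0$. For the converse, it suffices to show that, for each $r<m$, the set $Z_r$ of points where $d\phi$ has rank $r$ and $\kappa>0$ has measure zero.

Near $x\in Z_r$, choose coordinates such that $d\phi_x(\partial_1),\dots,d\phi_x(\partial_r)$ are independent and $d\phi_x(\partial_m)=0$. The section
$$
\Omega=d\phi(\partial_1)\wedge\dots\wedge d\phi(\partial_r)\wedge d\phi(\partial_m)
$$
vanishes on $Z_r$. At $x$, we have $B(\partial_m,\partial_m)\neq0$, so
$$
\nabla_{\partial_m}\Omega=d\phi(\partial_1)\wedge\dots\wedge d\phi(\partial_r)\wedge B(\partial_m,\partial_m)\neq0 .
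$$
Thus $Z_r$ is locally contained in a hypersurface.
\end{proof}

\section{Critical metrics in dimension four}\label{four}

For a section $V$ of $\phi^{-1}TN$, define
$$
P_V(X,Y)=-\tfrac12\big(\langle\nabla_XV,d\phi(Y)\rangle+\langle\nabla_YV,d\phi(X)\rangle\big).
$$
This tensor involves no metric on $M$. If $V$ is everywhere normal, then $P_V=B_V$. If $P_V$ is positive definite at $x$, then $d\phi_x$ is injective. For every metric $g$, integration by parts gives
\begin{equation}\label{parts}
\int_M\langle\tau_g,V\rangle\,v_g=\int_M\trace_gP_V\,v_g .
\end{equation}
We also recall the following consequence of \eqref{leibniz}:
\begin{equation}\label{conf}
\tau_{e^{2\rho}g}=e^{-2\rho}\big(\tau_g+(m-2)\,d\phi(\grad_g\rho)\big).
\end{equation}

In this section $m=4$. With $\tau=\tau_g$, we have $S_2=\big(\frac12|\tau|^2-\trace_gP_\tau\big)g+2P_\tau$. Taking the trace, one finds, as in \cite[Proposition 3.3]{LMO},
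\begin{equation}\label{crit}
S_2=0\iff P_\tau=\tfrac14|\tau|^2g .
\end{equation}
Comparing \eqref{crit} with \eqref{eq}, Theorem~\ref{main} gives:

\begin{theorem}\label{minima}
A metric $g$ on $M^4$ is a minimum of $F$ if and only if $S_2=0$ and $\langle\tau_g,d\phi\rangle=0$. In particular, the metric induced by an immersion minimizes the bienergy among all metrics if and only if the immersion is pseudo-umbilical.
\end{theorem}

The presence of one minimum excludes all other critical behaviour.

\begin{theorem}\label{unique}
Assume that $F$ has a minimum $g$ on $M^4$, and let $\hat g$ be any metric with $S_2=0$. Then $\hat g$ is a minimum. Moreover, $\tau_g$ and $\tau_{\hat g}$ have the same zeros, and $\hat g$ is a constant multiple of $g$ on each component of $\{\tau_g\neq0\}$.
\end{theorem}

\begin{proof}
Write $\tau=\tau_g$, $\hat\tau=\tau_{\hat g}$, $\alpha=\frac14\trace_{\hat g}g$ and $\beta=\frac14\trace_g\hat g$. By the Cauchy--Schwarz inequality, $\alpha\beta\geq1$, with equality only where $\hat g=\beta g$. Since $g$ satisfies \eqref{eq},
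$$
\langle\hat\tau,\tau\rangle=\trace_{\hat g}B_\tau=\alpha|\tau|^2,
$$
and therefore
$$
|\hat\tau-\alpha\tau|^2=|\hat\tau|^2-\alpha\langle\hat\tau,\tau\rangle .
$$
On the other hand, \eqref{parts} with $V=\hat\tau$, and \eqref{crit} for $\hat g$, give
$$
\int_M\langle\hat\tau,\tau\rangle v_g=\int_M\beta|\hat\tau|^2v_g .
$$
Combining the last two identities,
$$
\int_M\Big(\big(\beta-\alpha^{-1}\big)|\hat\tau|^2+\alpha^{-1}|\hat\tau-\alpha\tau|^2\Big)v_g=0 .
$$
Both terms are nonnegative. Hence $\hat\tau=\alpha\tau$ is normal, and $\hat g$ is a minimum by Theorem~\ref{minima}. On $\{\tau\neq0\}$ we also get $\hat g=\beta g$, and the tangent part of \eqref{conf} reads $d\phi(\grad_g\beta)=0$. As $P_\tau>0$ on this set, $d\phi$ is injective there, so $\beta$ is locally constant.
\end{proof}

Propositions 3.13 and 3.14 of~\cite{LMO} compare metrics within a single conformal class. This restriction can now be lifted.

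\begin{corollary}
Let $M^4$ be closed.
\begin{itemize}
\item[a)] If $\phi$ is harmonic for some metric, it is harmonic for every metric with $S_2=0$.
\item[b)] If $\phi$ is a pseudo-umbilical immersion with nowhere vanishing mean curvature, the metrics with $S_2=0$ are the constant multiples of $\phi^*h$.
\end{itemize}
\end{corollary}

The maximum principle argument of \cite[Proposition 3.15]{LMO} also works without its rank assumption.

\begin{proposition}\label{low}
If $m=4$, $n\leq4$ and $S_2=0$, then $\phi$ is harmonic.
\end{proposition}

\begin{proof}
Suppose that $|\tau|^2$ has a positive maximum at $x$. By \eqref{crit}, $P_\tau>0$ at $x$, so $d\phi_x$ is injective, hence onto. Write $\tau(x)=d\phi_x(Z)$, with $Z\neq0$. Then $0=\frac12Z(|\tau|^2)=-P_\tau(Z,Z)<0$, a contradiction.
\end{proof}

\section{Existence of minima}\label{existence}

We return to an arbitrary $m\geq3$. Assume first that $\phi$ is an immersion with $\kappa>0$ everywhere. On the open convex cone $\{\nu\in\cN_x:B_\nu>0\}$, the function
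$$
\nu\mapsto\log\det B_\nu-\tfrac m2|\nu|^2
$$
has negative definite Hessian and tends to $-\infty$ at the boundary and at infinity. It thus has a unique critical point $\xi(x)$, which is smooth in $x$ by the implicit function theorem. The critical point equation is
\begin{equation}\label{xi}
\trace_{B_\xi}B=m\xi ,
\end{equation}
and its inner product with $\xi$ gives $|\xi|=1$. So $b=B_\xi$ is a canonical metric on $M$, and $\tau_b=m\xi+d\phi(Z)$ for a unique vector field $Z$.

\begin{proposition}
For such an immersion, $\cF$ attains its infimum if and only if $Z=-(m-2)\grad_b\rho$ for some function $\rho$. The minima are then the constant multiples of $e^{2\rho}b$.
\end{proposition}

\begin{proof}
Let $g$ be a minimum. By Lemma~\ref{lower}, $\tau_g$ never vanishes, and by \eqref{eq} the vector $\nu=\tau_g/|\tau_g|$ satisfies $B_\nu=\frac1m|\tau_g|g$. Hence $\nu$ solves \eqref{xi}, so $\nu=\xi$ and $g$ is conformal to $b$. By \eqref{conf}, a metric $e^{2\rho}b$ has normal tension field if and only if $Z=-(m-2)\grad_b\rho$. In that case its tension field is $me^{-2\rho}\xi$, and \eqref{eq} holds.
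\end{proof}

For hypersurfaces of space forms, the condition on $Z$ is automatic and the positivity of $\kappa$ turns out to be necessary.

\begin{theorem}\label{hyp}
Let $\phi:M^m\to N^{m+1}$, $m\geq3$, be an immersion into a manifold of constant curvature, and assume that $\phi$ is not harmonic for any metric on $M$. Then $\cF$ attains its infimum if and only if the second fundamental form is everywhere definite. In this case the minima are the metrics
$$
g=c\,K^{1/(m-2)}\,b,\qquad c>0,
$$
where $b=B_\xi>0$ for a unit normal field $\xi$, and $K$ is the product of the principal curvatures.
\end{theorem}

\begin{proof}
Take $g_0=\phi^*h$, and work on a connected open set where $b=B_\xi>0$, so that $K=\det b$. Let $b^{ij}$ be the inverse of $b$. By the Codazzi equation $\nabla b$ is totally symmetric, which gives the classical identity (see~\cite{R})
\begin{equation}\label{newton}
\nabla_i(Kb^{ij})=Kb^{kl}b^{ij}\nabla_ib_{kl}-Kb^{ik}b^{lj}\nabla_ib_{kl}=0 .
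\end{equation}
For $g=\beta b$, we have $A_g=u\,Kb^{-1}$ with $u=\beta^{(m-2)/2}K^{-1/2}$. The tangent part of $L(A_g)$ is therefore $d\phi(Kb^{-1}(du))$. It vanishes if and only if $\beta=cK^{1/(m-2)}$ for a constant $c$. In that case $\tau_g=m\beta^{-1}\xi$, and \eqref{eq} holds. So, if $B$ is everywhere definite, the stated metrics are minima.

Conversely, let $g$ be a minimum and $U$ a component of the nonempty open set $\{\tau_g\neq0\}$. On $U$, put $\xi=\tau_g/|\tau_g|$. By \eqref{eq}, $g=m|\tau_g|^{-1}b$, so the first part of the proof gives
$$
m|\tau_g|^{-1}=cK^{1/(m-2)}\quad\text{on }U.
$$
Since $|K|$ is bounded on $M$, $|\tau_g|$ is bounded away from zero on $U$. Hence $U$ is closed, and $U=M$.
\end{proof}

A nonconstant map from a closed manifold to Euclidean space is never harmonic. Hadamard's theorem on closed hypersurfaces with definite second fundamental form, together with Theorem~\ref{unique}, now yields:

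\begin{corollary}\label{ovaloid}
For an immersion $\phi:M^4\to\R^5$, the bienergy attains its infimum if and only if $\phi$ embeds $M$ as an ovaloid. In this case, the metrics with $S_2=0$ are exactly the constant multiples of $\sqrt K\,b$, and their bienergy is $8\int_M\sqrt K\,v_{\phi^*h}$.
\end{corollary}

The last integral is the area of the second fundamental form, studied for its own sake in~\cite{V1}. Metrics of the form $K^\alpha b$ are classical in relative differential geometry (see~\cite{V2}).

\begin{remark}\label{surfaces}
The formula of Theorem~\ref{main} fails for every ovaloid of $\R^3$ with nonconstant $K$. Indeed, take $g_0=\phi^*h$ and $u=K^{-1/2}$, and consider the unit vector fields
$$
V_s=\sqrt{1-s^2|\grad u|^2}\;\xi+s\,d\phi(\grad u).
$$
The tensor $P_{V_s}=b-s\Hess u+O(s^2)$ is positive definite for small $s$. By \eqref{parts}, every metric $g$ satisfies
$$
\int_M|\tau_g|\,v_g\geq\int_M\trace_gP_{V_s}\,v_g\geq2\int_M\sqrt{\det P_{V_s}}\;v_0 .
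$$
At $s=0$ the right-hand side is $2\int_M\mu_\phi$. By \eqref{newton}, its derivative there is
$$
-\int_Mu\,Kb^{ij}\nabla_i\nabla_ju\,v_0=\int_MKb^{ij}\nabla_iu\nabla_ju\,v_0>0 .
$$
\end{remark}

\section{A critical metric which is not a minimum}\label{counter}

We show that the condition $\langle\tau_g,d\phi\rangle=0$ in Theorem~\ref{minima} does not follow from $S_2=0$, and that the bound $n\leq4$ in Proposition~\ref{low} is optimal for critical metrics to be minima. The example is a hypersurface of revolution, whose profile is built from the next lemma.

\begin{lemma}\label{profile}
There are smooth $\pi$-periodic functions $\rho>0$ and $x$ of $\sigma\in\R$ such that, with
$$
y=\sin\sigma,\qquad T=\rho\cos\sigma,\qquad Q=1+T^2,\qquad D=Ty-x,
$$
we have
$$
x'=\frac{3T^2-1}{4\rho},\qquad D>0,\qquad\int_0^\pi\frac{xQ^3}{\rho D^2}\,d\sigma=0 .
$$
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $\rho=\ell(\cos^2\sigma+\varepsilon)$, where $\ell>0$ is determined by
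$$
3\int_0^{\pi/2}\rho\cos^2\sigma\,d\sigma=\int_0^{\pi/2}\rho^{-1}d\sigma .
$$
Note that $\ell\to\infty$ as $\varepsilon\to0$. Put
$$
X(\sigma)=\int_0^\sigma\frac{3T^2-1}{4\rho},\qquad E=Ty-X .
$$
By the choice of $\ell$, $X(\pi/2)=0$, so $X$ and $E$ are odd and $\pi$-periodic.

On $[0,\pi/2]$, $T$ is nonnegative and decreasing, so $X'$ is first positive and then negative. Hence $X\geq0$ there, and
$$
E\leq Ty\leq\ell\Big(\frac{3\sqrt3}{16}+\varepsilon\Big)\quad\text{on }[0,\pi/2].
$$
For fixed $\sigma\in[0,\pi/2)$,
$$
\lim_{\varepsilon\to0}\frac{E(\sigma)}\ell=\cos^3\sigma\sin\sigma-\frac34\int_0^\sigma\cos^4t\,dt,
$$
and the right-hand side tends to $-9\pi/64$ as $\sigma\to\pi/2$. Since $\frac{3\sqrt3}{16}<\frac13<\frac{9\pi}{64}$, we can fix $\varepsilon$ so that $E<\ell/3$ on $[0,\pi/2]$ and $\min E<-\ell/3$. By oddness, $E>-\ell/3$ on $[-\pi/2,0]$. Therefore all the points where $E$ attains its minimum lie, modulo $\pi$, in $(0,\pi/2)$, where $Ty>0$.

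Let $c_0=-\min E$. For $c>c_0$, set $x=X-c$, so that $D=E+c>0$, and let $I(c)$ be the integral in the statement. For large $c$, $x<0$ and $I(c)<0$.

Now let $c$ decrease to $c_0$. At the zeros of $E+c_0$ we have $X-c_0=Ty>0$. So, for $c$ close to $c_0$, $x$ has a positive lower bound on a fixed neighbourhood of these zeros. On this neighbourhood $\int D^{-2}\to\infty$, because $E+c_0$ is smooth and vanishes somewhere. Outside it, the integrand of $I(c)$ stays bounded. Thus $I(c)\to+\infty$, and $I$ has a zero by continuity.
\end{proof}

\begin{theorem}\label{example}
There are an immersion $\phi:\Sp^1\times\Sp^3\to\R^5$ and a metric $g$ for which $S_2=0$ and $\langle\tau_g,d\phi\rangle$ vanishes nowhere. The metric $g$ is a critical point of $F$ but not a minimum, and $F$ has no minimum.
\end{theorem}

\begin{proof}
By Lemma~\ref{profile}, there is a positive $\pi$-periodic function $r$ with
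$$
(r^4)'=\frac{xQ^3}{16\rho D^2}.
$$
Define $w>0$ and a new parameter $s$ by
$$
w^2=\frac{4rD}Q,\qquad ds=\frac D{\rho w^6}\,d\sigma=\frac{Q^3}{64\rho\,r^3D^2}\,d\sigma ,
$$
and denote $d/ds$ by a dot. Then $\dot r=x$. Let $z$ satisfy $\dot z=y$. As $z'(\sigma+\pi)=-z'(\sigma)$, the function $z$ is $2\pi$-periodic in $\sigma$. On $(\R/2\pi\mathbb Z)\times\Sp^3$, set
$$
\phi(\sigma,\omega)=(r\omega,z)\in\R^4\times\R,\qquad g=w^6ds^2+w^2g_{\Sp^3}.
$$
Since $r>0$ and $T\dot z-\dot r=D>0$, $\phi$ is an immersion.

From $x'=(3T^2-1)/(4\rho)$ and $y'=T/\rho$, we get
$$
\ddot r=\frac{w^6(3T^2-1)}{4D},\qquad\ddot z=\frac{w^6T}D .
$$
The trace of the Hessian for $g$ is $w^{-6}\partial_s^2$ plus $w^{-2}$ times that of $\Sp^3$, so
$$
\tau=\tau_g=\big((w^{-6}\ddot r-3rw^{-2})\,\omega,\ w^{-6}\ddot z\big)=\frac1D(-\omega,T).
$$
Hence $|\tau|^2=Q/D^2$ and $\langle\tau,d\phi\rangle=ds$.

For $Y$ tangent to $\Sp^3$, we have $P_\tau(\partial_s,Y)=0$ and
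$$
P_\tau(Y,Y)=\frac rD\,g_{\Sp^3}(Y,Y)=\frac14|\tau|^2g(Y,Y).
$$
Finally, as $\langle\tau,\dot\phi\rangle=1$,
$$
P_\tau(\partial_s,\partial_s)=\langle\tau,\ddot\phi\rangle=\frac{T\ddot z-\ddot r}D=\frac{w^6Q}{4D^2}=\frac14|\tau|^2g(\partial_s,\partial_s).
$$
By \eqref{crit}, $S_2=0$. By Theorem~\ref{minima}, $g$ is not a minimum, and by Theorem~\ref{unique} no minimum exists.
\end{proof}

\begin{remark}
We do not know whether an embedded hypersurface of $\R^5$ can carry a critical metric which is not a minimum. By Corollary~\ref{ovaloid}, it could not be an ovaloid.
\end{remark}

\section{Metrics of fixed volume}

The critical points of $F$ among metrics of fixed volume are the solutions of $S_2=\lambda g$, $\lambda\in\R$. By \cite[Theorem 5.3]{LMO}, a non-minimal Riemannian immersion satisfies this equation if and only if it is pseudo-umbilical and, when $m\neq4$, $|\tau_g|$ is constant. Whether it is a minimum depends only on the dimension.

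\begin{theorem}
Let $\phi:M^m\to(N,h)$ be a smooth map, $M$ closed.
\begin{itemize}
\item[a)] If $m\geq5$, the infimum of $F$ over the metrics of any given volume is zero.
\item[b)] If $m\leq4$, every metric $g$ satisfies
$$
F(g)\vol(M,g)^{\frac{4-m}m}\geq\frac{m^2}2\Big(\int_M\mu_\phi\Big)^{4/m}.
$$
\item[c)] If $\phi:(M,g)\to(N,h)$ is a non-minimal Riemannian immersion with $S_2=\lambda g$, then $g$ minimizes $F$ among the metrics of the same volume if and only if $m\leq4$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Choose a smooth function $t$ having $0$ as a regular value, with $t^{-1}(0)\neq\emptyset$. Let $g_\delta$ be the metric defined by \eqref{wall} with $g_1=g_2=g_0$, and recall that $J=(\det A_\delta)^{1/(m-2)}$. By \eqref{est}, on $W_\delta$,
$$
|\tau_{g_\delta}|^2J=\frac{|L(A_\delta)|^2}J\leq C\Lambda^{2-\frac{m-1}{m-2}}\leq C\delta^{-1}.
$$
Since $v_0(W_\delta)\leq C\delta$, $F(g_\delta)$ stays bounded as $\delta\to0$. On the set $\{|t|\leq\delta\}$, whose $v_0$-measure is at least $\delta/C$, we have $J\geq C^{-1}\delta^{-\frac{m-1}{m-2}}$. So $\vol(M,g_\delta)\to\infty$. To restore the prescribed volume, we multiply $g_\delta$ by a constant $c_\delta\to0$, and then
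$$
F(c_\delta g_\delta)=c_\delta^{(m-4)/2}F(g_\delta)\to0 .
$$

b) By Lemma~\ref{lower} and H\"older's inequality,
$$
m^{m/2}\int_M\mu_\phi\leq\cF(g)\leq\big(2F(g)\big)^{m/4}\vol(M,g)^{1-m/4}.
$$

c) By the classification recalled above, $g$ satisfies \eqref{eq}, and $|\tau_g|$ is constant if $m\neq4$. For $m\leq4$, both inequalities in the proof of b) are thus equalities, and $g$ is a minimum. For $m\geq5$, we have $F(g)>0$, and a) shows that $g$ is not a minimum.
\end{proof}

For $m=4$, the bound in b) is the exact infimum for every map, by Theorem~\ref{main}. For $m\leq3$, we have not determined the infimum at fixed volume for a general map.

\begin{thebibliography}{99}

\bibitem{BE} P.~Baird and J.~Eells, \emph{A conservation law for harmonic maps}, Geometry Symposium, Utrecht 1980, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{B} V.~Branding, \emph{The stress-energy tensor for polyharmonic maps}, Nonlinear Anal. 190 (2020), 111616; arXiv:1903.06432.

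\bibitem{J} G.Y.~Jiang, \emph{The conservation law for 2-harmonic maps between Riemannian manifolds}, Acta Math. Sinica 30 (1987), 220--225.

\bibitem{LMO} E.~Loubeau, S.~Montaldo and C.~Oniciuc, \emph{The stress-energy tensor for biharmonic maps}, Math. Z. 259 (2008), 503--524; arXiv:math/0602021.

\bibitem{LMO2} E.~Loubeau, S.~Montaldo and C.~Oniciuc, \emph{The biharmonic stress-energy tensor and the Gauss map}, arXiv:math/0609661.

\bibitem{MC} A.~Mohammed Cherif, \emph{On the stress-bienergy tensor of conformal immersions and hypersurfaces}, arXiv:2611.31059.

\bibitem{R} R.C.~Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem{S} A.~Sanini, \emph{Applicazioni tra variet\`a riemanniane con energia critica rispetto a deformazioni di metriche}, Rend. Mat. 3 (1983), 53--63.

\bibitem{Se} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

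\bibitem{V1} S.~Verpoort, \emph{On the area functional of the second fundamental form of ovaloids}, arXiv:0709.1644.

\bibitem{V2} S.~Verpoort, \emph{A characterisation of Manhart's relative normal vector fields}, arXiv:0912.4063.

\end{thebibliography}

\end{document}
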